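# A short proof of the classification of complete surfaces of constant positive extrinsic curvature in $\mathbb H^2\times\mathbb R$ and $\mathbb S^2\times\mathbb R$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espinar, Gálvez and Rosenberg proved that a complete surface of constant positive extrinsic curvature in $\mathbb H^2\times\mathbb R$ or $\mathbb S^2\times\mathbb R$ is a rotational sphere. We give a short proof that uses only textbook results. Rotational symmetry follows from the strong maximum principle applied to one explicit function. Compactness in $\mathbb H^2\times\mathbb R$ follows from an area estimate and from their Hadamard–Stoker theorem, of which we also give a short proof. The compactness argument needs only a positive lower bound on the extrinsic curvature.

## 1. Introduction

Surfaces are smooth and connected, and complete surfaces have no boundary. The extrinsic curvature $K_e$ is the product of the principal curvatures. The main theorem of [EGR] is the following (numbering follows the arXiv version).

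**Theorem 1** ([EGR, Theorem 7.3]). *Let $K>0$ be a constant. A complete immersed surface in $\mathbb H^2\times\mathbb R$ or $\mathbb S^2\times\mathbb R$ with $K_e\equiv K$ is embedded and congruent to the rotational sphere $\Sigma_K$ described in §3.*

The other principal result of [EGR] is a Hadamard–Stoker theorem. A *vertical plane* is a set $\sigma\times\mathbb R$, where $\sigma$ is a complete geodesic of $\mathbb H^2$. A surface has a *simple end* if its projection to $\mathbb H^2$ has exactly one ideal point $\xi$, and its intersection with $\sigma\times\mathbb R$ is compact or empty whenever $\sigma$ does not end at $\xi$.

**Theorem 2** ([EGR, Theorem 3.1]). *A complete immersed surface in $\mathbb H^2\times\mathbb R$ with $K_e>0$ is properly embedded and bounds a strictly convex domain. It is homeomorphic to a sphere or a plane. In the latter case it is a graph over a convex domain of $\mathbb H^2$ or has a simple end.*

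### Known proofs

In [EGR], Theorem 2 is proved by sweeping the surface with several families of vertical planes. Noncompact surfaces of constant $K_e$ are then excluded by vertical height estimates, horizontal estimates obtained by Alexandrov reflection, and the plane separation argument of Nelli and Rosenberg [NR].

For spheres, [EGR] constructs a quadratic differential and proves a Cauchy–Riemann inequality for it. The conclusion then follows from a lemma of Alencar, do Carmo and Tribuzy, the Poincaré–Hopf theorem, and Daniel's uniqueness theorem for immersions. Alexandrov reflection can replace this last part in $\mathbb H^2\times\mathbb R$, but the authors remark that the quadratic differential appears to be essential in $\mathbb S^2\times\mathbb R$.

Gálvez and Mira [GM] gave a second proof for spheres, valid in all the spaces $\mathbb E^3(\kappa,\tau)$. It also uses Poincaré–Hopf, with a line field supplied by their general uniqueness theory, and it assumes that the surface is a sphere. Analogues of Theorem 1 for hypersurfaces, under compactness or other additional hypotheses, appear in [LMS, LRS]. Theorem 2 has been extended to other ambient spaces in [EO, ER, OS, L].

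### What is new

We give new proofs of Theorems 1 and 2 at full strength, quoting no result from these papers. There are three steps.

1. **Rigidity (§3).** On a compact surface with $K_e\equiv K$, an explicit function $u=h+F(\nu)$ of the height and the angle function satisfies the strong maximum principle, and so is constant. This treats both ambient spaces at once. It uses neither the genus nor embeddedness.
2. **Convexity (§4).** Cutting the surface where its tangent plane is vertical leaves convex and concave graphs, and there are at most two of them.
3. **Compactness (§5).** The divergence theorem bounds the area of each graph.

No quadratic differential, index count, reflection argument or height estimate is needed. For $\mathbb S^2\times\mathbb R$, the whole proof is §§2–3. The third step proves the following stronger compactness statement, which I have not found in the literature.

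**Theorem 3.** *A complete immersed surface in $\mathbb H^2\times\mathbb R$ with $K_e\ge K$ for some constant $K>0$ is compact. Its area is at most $(4\pi/K)\,e^{1/(2K)}$.*

The height estimates of [EGR] and their applications to constant mean curvature are separate results and are not reproved here.

Several ingredients have antecedents. The operator $L$ below is that of Cheng and Yau [CY]. Functions of the form $h+F(\nu)$, with other choices of $F$, are used for height estimates in [CR, EGR]. In $\mathbb R^3$, our $u$ would be a coordinate of the parallel surface at distance $1/\sqrt K$, and maximum principles for such functions are classical in the uniqueness theory of convex surfaces of Alexandrov and Pogorelov. Lemma 5 is a local-to-global argument in the style of Tietze and Nakajima. Lemma 6 replaces the Euclidean fact that a convex graph has total curvature at most $2\pi$.

The only result we need from elliptic theory is the following.

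**Hopf's maximum principle** [GT, Theorem 3.5]. *Let $L$ be a second-order linear elliptic operator with smooth coefficients and no zeroth-order term. If a $C^2$ function $u$ satisfies $|Lu|\le c|\nabla u|$ near an interior local maximum, then $u$ is constant near that point.*

Indeed, such a function solves $Lu+\langle b,\nabla u\rangle=0$ for a bounded vector field $b$, and boundedness is all that the cited theorem requires of $b$.

## 2. The basic identity

Let $M=\mathbb S^2$ if $\varepsilon=1$ and $M=\mathbb H^2$ if $\varepsilon=-1$. Let $\psi=(x,h):S\to M\times\mathbb R$ be an immersion with $K_e>0$. Choose the unit normal $N$ so that the shape operator $A=-\bar\nabla N$ is positive definite. Write
$$\partial_t=T+\nu N,\qquad T=\nabla h,\qquad s=|T|^2=1-\nu^2 .$$
Since $\partial_t$ is parallel,
$$\nabla_XT=\nu AX,\qquad \nabla\nu=-AT. \tag{1}$$
The Gauss equation says that $S$ has intrinsic curvature $K_e+\varepsilon\nu^2$. The Codazzi equation is
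$$(\nabla_XA)Y-(\nabla_YA)X=\varepsilon\nu\big(\langle Y,T\rangle X-\langle X,T\rangle Y\big).$$

Put $\hat A=(\operatorname{tr}A)I-A$. This tensor is positive definite, and $\hat AA=K_eI$. Setting $Y=T$ in the Codazzi equation and tracing over $X$ gives $\langle\operatorname{div}\hat A,T\rangle=-\varepsilon\nu s$. With (1), this yields
$$\operatorname{div}(\hat AT)=\nu\,(2K_e-\varepsilon s). \tag{2}$$

## 3. Compact surfaces

### The model sphere

Fix $K>0$. With $s=1-\nu^2$, define
$$p(\nu)=\frac1K\sqrt{\frac{\varepsilon s}{e^{\varepsilon s/K}-1}},\qquad F(\nu)=\int_0^\nu p .$$
The function $p$ is smooth and positive on $\mathbb R$, and $p(\pm1)=1/\sqrt K$. Logarithmic differentiation gives
$$Ks\,\frac{p'}p=\nu\,(K^2p^2-K+\varepsilon s). \tag{3}$$

Let $\operatorname{cs},\operatorname{sn},\operatorname{ct}$ denote $\cos,\sin,\cot$ if $\varepsilon=1$, and $\cosh,\sinh,\coth$ if $\varepsilon=-1$. Let $r$ be the distance to a vertical axis. Define $\Sigma_K$ by rotating about this axis the curve
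$$\operatorname{cs}r(\theta)=e^{-\varepsilon\sin^2\theta/(2K)},\qquad t(\theta)=-F(\cos\theta),\qquad 0\le\theta\le\pi, \tag{4}$$
where $0\le r<\pi/2$ if $\varepsilon=1$. With $p=p(\cos\theta)$, the definitions give
$$\sin\theta\,\operatorname{ct}r=Kp,\qquad \frac{dr}{d\theta}=p\cos\theta,\qquad \frac{dt}{d\theta}=p\sin\theta. \tag{5}$$

Thus $t$ is strictly increasing. At each endpoint, $r$ has a smooth odd extension with nonzero derivative and $t$ has a smooth even extension. Hence $\Sigma_K$ is a smooth embedded sphere. By (5), its principal curvatures are $1/p$ and $\sin\theta\operatorname{ct}r=Kp$, so $K_e\equiv K$. This is the sphere of [EGR, §5].

**Proposition 4.** *If $S$ is closed and $K_e\equiv K$, then $\psi$ is a diffeomorphism onto a congruent copy of $\Sigma_K$.*

*Proof.* Put
$$u=h+F(\nu),\qquad G=I-p(\nu)A,\qquad Lu=\operatorname{div}(\hat A\nabla u).$$
The operator $L$ is elliptic, and $\nabla u=GT$ by (1).

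**Step 1: an equation for $u$.** We have $\hat A\nabla u=\hat AT-KpT$. By (1) and (2),
$$Lu=\nu(2K-\varepsilon s)-Kp\,\nu\operatorname{tr}A+Kp'\langle AT,T\rangle .$$
By (3),
$$K\frac{p'}{p}\langle T,\nabla u\rangle=\nu(K^2p^2-K+\varepsilon s)-Kp'\langle AT,T\rangle .$$
Adding these equations gives
$$Lu+K\frac{p'}{p}\langle T,\nabla u\rangle=K\nu\,(1-p\operatorname{tr}A+Kp^2)=K\nu\det G .$$
A symmetric $2\times2$ matrix satisfies $|\det G|\,|T|\le\|G\|\,|GT|$. So there is a constant $c$ such that
$$|Lu|\le\Big(c+K\frac{\|G\|}{|T|}\Big)|\nabla u|\qquad\text{wherever }T\ne0. \tag{6}$$

**Step 2: $u$ is constant.** Let $q$ be a point where $u$ attains its maximum. We claim that $\|G\|/|T|$ is bounded on a punctured neighbourhood of $q$. This is clear if $T(q)\neq0$.

Suppose $T(q)=0$. At $q$ we then have $\nu=\pm1$, $p=1/\sqrt K$ and $\operatorname{Hess}u=\nu GA$. If $k_1,k_2$ are the principal curvatures at $q$, this Hessian has eigenvalues
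$$\nu k_i\big(1-k_i/\sqrt K\big),\qquad i=1,2.$$
Since $k_1k_2=K$, these have strictly opposite signs unless $k_1=k_2=\sqrt K$. The Hessian is semidefinite at a maximum, so $G(q)=0$. Therefore $\|G\|=O(d)$, where $d$ is the distance to $q$. On the other hand, $\nabla T=\nu A$ is invertible at $q$, so $|T|\ge c'd$ near $q$ for some $c'>0$. This proves the claim.

By (6), and by continuity at $q$, we have $|Lu|\le c''|\nabla u|$ near $q$. Hopf's principle shows that the set where $u$ is maximal is open. It is also closed and nonempty, so $u$ is constant. After a vertical translation,
$$h=-F(\nu),\qquad AT=T/p. \tag{7}$$

**Step 3: the axis.** The zeros of $T$ are isolated by (1), so $S^\circ=\{T\ne0\}$ is connected and dense. On $S^\circ$ write
$$N=\sin\theta\,n+\cos\theta\,\partial_t,\qquad e_1=T/|T|=-\cos\theta\,n+\sin\theta\,\partial_t,$$
where $0<\theta<\pi$ and $n$ is a horizontal unit vector. Let $e_2$ be a horizontal unit vector orthogonal to $n$. By (7), $Ae_1=e_1/p$ and hence $Ae_2=Kp\,e_2$.

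Differentiating $N$ gives $AX=d\theta(X)\,e_1-\sin\theta\,\bar\nabla_Xn$, where $\bar\nabla_Xn$ is a multiple of $e_2$. With $r=r(\theta)$ as in (4), it follows from (5) that
$$dr(e_1)=\cos\theta,\quad \bar\nabla_{e_1}n=0,\qquad dr(e_2)=0,\quad\bar\nabla_{e_2}n=-\operatorname{ct}r\;e_2 .$$

Consider the map $\zeta=\exp_x(rn):S^\circ\to M$. In the direction $e_1$, the point $x$ moves with velocity $-\cos\theta\,n$, the vector $n$ is parallel, and $r$ grows at rate $\cos\theta$. So $d\zeta(e_1)=0$. In the direction $e_2$, the formula for Jacobi fields in $M$ gives
$$|d\zeta(e_2)|=|\operatorname{cs}r-\operatorname{ct}r\,\operatorname{sn}r|=0.$$

Thus $\zeta$ is constant, $\operatorname{dist}(x,\zeta)=r(\theta)$, and $h=-F(\cos\theta)$. So $\psi$ maps $S$ into the copy of $\Sigma_K$ with axis $\{\zeta\}\times\mathbb R$. A local diffeomorphism from a closed connected surface to a sphere is a covering, and hence a diffeomorphism. ∎

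**Proof of Theorem 1 in $\mathbb S^2\times\mathbb R$.** The intrinsic curvature is $K+\nu^2\ge K$, so $S$ is compact by Bonnet–Myers. Apply Proposition 4. ∎

## 4. The Hadamard–Stoker theorem

In this section $M=\mathbb H^2$, the surface $S$ is complete, and $K_e>0$. Let $E=\{\nu=0\}$, and call the components of $S\setminus E$ *sheets*. The projection $x$ is a local diffeomorphism on each sheet.

If a curve $\gamma$ in $S$ projects to a unit-speed geodesic of $\mathbb H^2$, then its ambient acceleration is $h''\partial_t$. Taking normal components gives
$$\nu h''=\langle A\gamma',\gamma'\rangle>0. \tag{8}$$

**Lemma 5.** *Let $U$ be a sheet with $\nu>0$. Then $\psi$ maps $U$ bijectively onto the graph of a function with positive definite Hessian on an open convex set $\Omega_U\subset\mathbb H^2$. Moreover, $\psi$ is proper on the closure $\overline U$. The same holds, with negative definite Hessian, if $\nu<0$.*

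*Proof.* By the symmetry $t\mapsto -t$ we may assume $\nu>0$. Pull back the hyperbolic metric to $U$ by $x$, and call its unit-speed geodesics *arcs*. Along an arc, $h$ is convex by (8), and $|h'|\le m:=\sqrt{1-\nu^2}/\nu$.

Fix $o\in U$. On an arc $\gamma$ from $o$ to $q$ we have $h'\ge-m(o)$, so $|h'|\le h'+2m(o)$. Hence
$$\operatorname{length}_S(\gamma)\le\big(1+2m(o)\big)\operatorname{dist}\big(x(o),x(q)\big)+h(q)-h(o). \tag{9}$$

Let $W\subset U$ be the set of endpoints of arcs from $o$. The exponential map of the pulled-back metric satisfies $x\circ\exp_o=\exp_{x(o)}\circ\,dx_o$, and the right side is a diffeomorphism onto $\mathbb H^2$. So $W$ is open and $x$ is injective on $W$.

To see that $W$ is closed in $U$, let $\gamma_j$ be arcs from $o$ to points $q_j\to q\in U$. By (9) and completeness, they lie in a fixed compact subset of $S$. On that set the eigenvalues of $A$ lie between two positive constants. Since $|\gamma_j'|\ge1$, equations (1) and (8) give
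$$|\nu'|=|\langle AT,\gamma_j'\rangle|\le c\,\langle A\gamma_j',\gamma_j'\rangle=c\,\nu h''$$
with $c$ independent of $j$. So $\log\nu$ varies along $\gamma_j$ by at most $c\,(m(o)+m(q_j))$, which is bounded. The arcs therefore stay in a compact subset of $U$, and a subsequence converges to an arc from $o$ to $q$.

Thus $W=U$, and $x$ is injective on $U$. Since $o$ was arbitrary, $x(U)$ is convex. The Hessian is positive definite by (8). Finally, the right side of (9) bounds $\operatorname{dist}_S(o,q)$ for all $q\in\overline U$, so completeness gives properness. ∎

We will use the fact that a smooth convex function on an open convex set is bounded below on bounded subsets.

**Proof of Theorem 2.** Suppose first that $E=\emptyset$, say $\nu>0$. By Lemma 5, $S$ is the properly embedded graph of a convex function $f$ on a convex domain. Properness forces $f\to+\infty$ at any boundary point of the domain in $\mathbb H^2$. So $S$ is a plane, and it bounds the strictly convex epigraph $B$ of $f$.

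Now suppose $E\neq\emptyset$. On $E$ we have $\nabla\nu=-AT\ne0$. So a component $\Gamma$ of $E$ is a smooth curve that borders one sheet $U$ with $\nu>0$ and one sheet $V$ with $\nu<0$. These are the graphs of a convex function $f$ on $\Omega_U$ and a concave function $g$ on $\Omega_V$. Put $C=x(\Gamma)$.

**(a) $C$ is a component of both $\partial\Omega_U$ and $\partial\Omega_V$, and it contains no geodesic segment.**

Near a point of $\Gamma$, in suitable coordinates $(a,b)$ on $\mathbb H^2$, the surface has the form $b=\beta(a,t)$. Here $\Gamma=\{\beta_t=0\}$, and $\beta_{tt}\neq0$ on $\Gamma$ because $A$ is definite. By the Morse lemma with a parameter, $x$ is a fold: in suitable local coordinates it is $(a,\tau)\mapsto(a,\tau^2)$. So it maps each side of $\Gamma$ homeomorphically onto the same side of a smooth curve.

This curve lies in $\partial\Omega_U$, because $|\nabla f|=m\to\infty$ as one approaches $\Gamma$. Since $\Omega_U$ is convex, it follows that
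$$x:U\cup\Gamma\to\overline{\Omega}_U$$
is a local homeomorphism. It is injective, because two points with the same image would give two nearby points of $U$ with the same image. The same holds for $V$. Hence $C$ is open in both boundaries, and $f$ and $g$ extend continuously to $C$ with $f=g$ there.

On bounded sets, $f$ is bounded below and $g$ is bounded above. So their common value is bounded on bounded subsets of $C$, and properness on $\overline U$ shows that $C$ is closed. Thus $C$ is a component of both boundaries. It contains no geodesic segment by (8), since $\nu=0$ on $\Gamma$.

**(b) $f\le g$ on the convex hull of $C$.**

By (a), every open chord of $C$ lies in $\Omega_U\cap\Omega_V$. So $(\Omega_U\cap\Omega_V)\cup C$ is convex. The function $g-f$ is concave on this set and vanishes on $C$, which proves (b).

**(c) Either $C$ is a closed curve, or both ends of $C$ tend to the same ideal point.**

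In the Klein model, $\Omega_U$ is a bounded convex planar domain, so its Euclidean boundary is a Jordan curve. By (a), $C$ is either this whole curve or an open subarc with ideal endpoints.

Suppose that there are two distinct endpoints, and let $\sigma$ be the geodesic joining them. Each $z\in\sigma$ is a limit of points $z_j$ in the convex hull of $C$. By (b), the values $f(z_j)\le g(z_j)$ are bounded. Properness gives $z=x(q)$ for some $q\in\overline U$.

If $q\in E$, apply (a) to the component of $E$ through $q$. It shows that $z$ lies in a component of $\partial\Omega_U$ containing no geodesic segment. But $\sigma\subset\overline\Omega_U$ passes through the boundary point $z$, so convexity forces $\sigma\subset\partial\Omega_U$, a contradiction.

Hence $\sigma\subset\Omega_U$, and likewise $\sigma\subset\Omega_V$. Then $g-f$ is nonnegative and strictly concave on a complete geodesic, which is impossible. This proves (c).

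**(d) Conclusion.**

By (c), the closure of $C$ in the Klein model is a Jordan curve. It is therefore the whole Euclidean boundary of both domains. So $\Omega_U=\Omega_V=:\Omega$, and $\partial\Omega=C$ in $\mathbb H^2$. By (b) and strict concavity, $f<g$ in $\Omega$.

The map $x$ sends each of $U\cup\Gamma$ and $V\cup\Gamma$ homeomorphically onto the closed set $\overline\Omega$, so both are closed in $S$. Their union is also open, and hence equals $S$. Thus $\psi$ is a proper embedding onto the boundary of
$$B=\{(z,t):z\in\overline\Omega,\ f(z)\le t\le g(z)\}.$$
This set is convex. It is strictly convex because a surface with $A>0$ contains no ambient geodesic segment.

If $C$ is a closed curve, then $S$ is the double of a disc, which is a sphere. Otherwise $S$ is the double of a half-plane, which is a plane, and $\overline\Omega$ has a single ideal point $\xi$. A geodesic not ending at $\xi$ meets $\overline\Omega$ in a compact or empty set, so $S$ has a simple end. ∎

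## 5. Area and compactness

**Lemma 6.** *Let $f$ be a smooth function with positive definite Hessian on an open convex set $\Omega\subset\mathbb H^2$. If its graph has $K_e\ge K>0$, then the graph has area at most $(2\pi/K)\,e^{1/(2K)}$.*

*Proof.* On any graph with positive definite Hessian, oriented so that $\nu>0$, put
$$w=e^{-s/(2K)},\qquad \varphi(\nu)=\frac{\nu w}{s},\qquad Z=\varphi(\nu)\,\hat AT\quad\text{where }T\neq0.$$
By (1) and (2), $\operatorname{div}Z=\varphi\nu(2K_e+s)-\varphi'K_es$. Since $\varphi'=\frac ws\big(1+\frac{\nu^2}K+\frac{2\nu^2}s\big)$, this becomes
$$-\operatorname{div}Z=w\Big(K_e+\nu^2\Big(\frac{K_e}K-1\Big)\Big). \tag{10}$$

**An integral bound.** Suppose that $\Sigma$ is the part of such a graph over a compact sublevel set with nonempty interior. Then $T$ has exactly one zero on $\Sigma$, at the lowest point. Let $A_0$ be the shape operator there, with eigenvalues $k_1,k_2$. In normal coordinates $y$ at this point, (1) gives $T=A_0y+O(|y|^2)$. Hence
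$$Z=\frac{k_1k_2\,y}{|A_0y|^2}+O(1).$$
The flux of $Z$ out of a small disc about this point therefore tends to
$$\int_0^{2\pi}\frac{k_1k_2\,d\alpha}{k_1^2\cos^2\alpha+k_2^2\sin^2\alpha}=2\pi .$$
Along $\partial\Sigma$ the outward conormal is $T/|T|$, and $\langle Z,T\rangle>0$. The divergence theorem gives
$$\int_\Sigma(-\operatorname{div}Z)\le2\pi. \tag{11}$$

**Reduction to a compact sublevel set.** Let $D\subset\Omega$ be a compact convex polygon. Write $D=\bigcap_i\{d_i\le0\}$, where the $d_i$ are the signed distances to the geodesics containing its sides. Each $d_i$ is smooth, and is convex where it is nonnegative. Choose a smooth convex function $\chi$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. For $\lambda>0$ set
$$f_\lambda=f+\lambda\sum_i\chi(d_i),\qquad D_\lambda=\{f_\lambda\le1+\max_Df\}.$$

The function $f_\lambda$ has positive definite Hessian and equals $f$ on $D$. The set $D_\lambda$ is convex and contains $D$. For each small $\delta>0$, it misses the curve at distance $\delta$ from $D$ once $\lambda$ is large. So $D_\lambda$ is compact for large $\lambda$, and $\operatorname{Area}(D_\lambda\setminus D)\to0$ as $\lambda\to\infty$.

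Apply (11) to the graph of $f_\lambda$ over $D_\lambda$. Over $D$, the right side of (10) is at least $Ke^{-1/(2K)}$. Elsewhere it is at least $-\nu^2\ge-\nu$, and $\nu$ is the Jacobian of the projection to $\mathbb H^2$. Therefore
$$Ke^{-1/(2K)}\operatorname{Area}(\operatorname{graph}f|_D)\le2\pi+\operatorname{Area}(D_\lambda\setminus D).$$
Let $\lambda\to\infty$, and then let $D$ exhaust $\Omega$. ∎

**Proof of Theorem 3.** By §4, $S$ bounds a closed convex set $B$ and consists of at most two graphs and a curve. Lemma 6, applied after the reflection $t\mapsto-t$ in the case of a concave graph, gives
$$\operatorname{Area}(S)\le(4\pi/K)\,e^{1/(2K)}.$$

It remains to show that $B$ is bounded. Fix a ball in $B$ with centre $o$ and radius $\delta>0$, and let $q\in B$. Choose a vertical plane $P$ through $o$ and $q$. It is flat and totally geodesic. So $B\cap P$ contains a triangle with base $2\delta$ and height $\operatorname{dist}(o,q)$.

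The complete geodesics perpendicular to $P$ are horizontal. None lies in the interior of $B$, for otherwise the function $f$ of §4 would be strictly convex and bounded above on a complete geodesic. So each one that meets $B$ also meets $S$.

Consequently, the image of $S$ under orthogonal projection to $P$ contains $B\cap P$. This projection is $1$-Lipschitz, so
$$\delta\operatorname{dist}(o,q)\le\operatorname{Area}(B\cap P)\le\operatorname{Area}(S).$$
Thus $B$ is bounded, and $S=\partial B$ is compact. ∎

**Proof of Theorem 1 in $\mathbb H^2\times\mathbb R$.** The surface is compact by Theorem 3. Apply Proposition 4. ∎
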